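\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\HH{\operatorname{H}}
\newcommand\nr{\mathrm{nr}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Co{\mathit{Co}}
\newcommand\Fi{\mathit{Fi}}
\newcommand\HS{\mathit{HS}}
\newcommand\He{\mathit{He}}
\newcommand\Ly{\mathit{Ly}}
\newcommand\McL{\mathit{McL}}
\newcommand\Suz{\mathit{Suz}}
\newcommand\ON{O'\!N}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{The unramified cohomology of some sporadic groups}
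\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the third unramified cohomology group of the invariant field $\CC(G)$ vanishes for nineteen of the twenty-six sporadic simple groups $G$, as predicted by a conjecture of Bogomolov. These include all the Mathieu, Janko and Conway groups. We also prove vanishing in every positive degree for $M_{24}$ and for the Held group.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\CC(G)$ be the field of invariant rational functions on its regular complex representation. Noether's problem asks whether $\CC(G)$ is rational over $\CC$. Following Colliot-Thélène and Ojanguren \cite{CTO}, we consider the \textit{unramified cohomology} groups
\[
\HH^i_{\nr}(\CC(G)):=\{\xi\in \HH^i(\CC(G),\Q/\Z) \mid \partial_v(\xi)=0 \text{ for all } v\},
\]
where $v$ runs over the discrete valuations of $\CC(G)$ that are trivial on $\CC$ and $\partial_v$ is the residue map. These groups vanish for all $i\geq 1$ if $\CC(G)$ is stably rational.

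Saltman \cite{Sal84} used the group $\HH^2_{\nr}$ to give the first negative answers to Noether's problem over $\CC$, and Peyre \cite{Pey08} found groups for which $\HH^2_{\nr}$ vanishes but $\HH^3_{\nr}$ does not. For simple groups, on the other hand, Bogomolov conjectured that $\CC(G)$ is stably rational and, in particular, that its unramified cohomology vanishes in all positive degrees (see \cite{Bog92} and \cite{BPT}). Vanishing has been established
\begin{itemize}
\item in degree $2$, for every finite simple group (\cite{Kun});
\item in all degrees, for the alternating groups (\cite{BP}), whose invariant fields were recently shown to be rational (\cite{STZ});
\item in all degrees, for many groups of Lie type, at primes other than the defining characteristic (\cite{BPT}).
\end{itemize}
Hoshi, Kang and Yamasaki \cite[Section 5]{HKY} have also studied the degree $3$ group for some small simple groups.

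In this paper, we consider the sporadic groups, for which the first open degree is $3$. By a theorem of Saltman \cite{Sal95}, the group $\HH^3_{\nr}(\CC(G))$ is a subquotient of $\HH^4(G,\Z)$. Johnson-Freyd and Treumann \cite{JFT} list the latter group for nineteen sporadic groups, and it is non-zero for thirteen of them. We show that none of these classes obstructs rationality.

\begin{thm}\label{main}
Let $G$ be one of the groups
\begin{gather*}
M_{11},\ M_{12},\ M_{22},\ M_{23},\ M_{24},\quad J_1,\ J_2,\ J_3,\ J_4,\quad \Co_1,\ \Co_2,\ \Co_3,\\
\HS,\ \McL,\ \Suz,\ \He,\ \Fi_{22},\ \ON,\ \Ly.
\end{gather*}
Then $\HH^3_{\nr}(\CC(G))=0$.
\end{thm}

By \cite[Théorème 1.1]{CTV}, it follows that the integral Hodge conjecture for cycles of codimension $2$ holds on every smooth projective model of these fields. For five of the groups, we obtain vanishing in all degrees.

\begin{thm}\label{all}
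If $G$ is one of $M_{11}$, $M_{12}$, $M_{24}$, $J_1$ and $\He$, then $\HH^i_{\nr}(\CC(G))=0$ for every $i\geq 1$.
\end{thm}

Ten of the nineteen cases follow quickly by combining published results. The groups that need a new argument are $M_{24}$, $\He$, $J_2$, $\HS$, $\Suz$, $\ON$, $\Co_1$, $\Co_2$ and $\Co_3$. We do not settle the degree $3$ problem for the other seven sporadic groups, namely $\mathit{Ru}$, $\mathit{HN}$, $\mathit{Th}$, $\Fi_{23}$, $\Fi_{24}'$, $B$ and $M$, and we do not prove stable rationality for any sporadic group.

The paper is organised in three further sections. In Section 2, we give a parity criterion for the spin characteristic class of a real representation to be detected by three commuting elements, and we apply it to several sporadic groups. In Section 3, we pass to unramified cohomology, solve the stable Noether problem for the Sylow $2$-subgroup of $M_{24}$, and deduce Theorem \ref{all} and Theorem \ref{main} for $G\neq \Co_1$. In Section 4, we treat $\Co_1$ by an explicit commutator calculation in its Schur covering group.

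\subsection*{Notation}
The following symbols are used in all sections.

\medskip
\begin{tabular}{p{2cm}p{11cm}}
$G$ & a finite group;\\
$A_{(p)}$ & the $p$-primary part of a torsion abelian group $A$;\\
$V^H$ & the subspace of a representation $V$ fixed by a group $H$;\\
$c_i$, $w_i$ & the Chern and Stiefel--Whitney classes.
\end{tabular}
\medskip

We abbreviate $\HH^4(G,\Z)$ to $\HH^4(G)$ and identify it with $\HH^3(G,\Q/\Z)=\operatorname{Hom}(\HH_3(G,\Z),\Q/\Z)$ by means of the Bockstein map. Names of groups and conjugacy classes are those of the Atlas \cite{Atlas}, which is also our source for centraliser orders, character values, Schur multipliers and maximal subgroups.

\section{Characteristic classes of sporadic groups}

In this section, we compare two subgroups of $\HH^4(G)$, one defined by representations and the other by abelian subgroups. We first record the ambient groups.

\begin{rem}\label{table}
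According to the table in the introduction of \cite{JFT}, we have
\[
\HH^4(G)=0 \quad\text{for } G=M_{22},\ M_{23},\ \McL,\ J_4,\ \Ly,\ \Fi_{22}.
\]
We will also need the following entries of that table, whose determination relies in part on machine computation.
\[
\begin{array}{c|cccccccc}
G & J_2 & J_3 & \HS & \Suz & \ON & \Co_1 & \Co_2 & \Co_3\\ \hline
\HH^4(G) & \Z/30 & \Z/15 & (\Z/2)^2 & \Z/4 & \Z/8 & \Z/12 & \Z/4 & \Z/6
\end{array}
\]
\end{rem}

\begin{defn}
A \textit{commuting triple} in $G$ is a homomorphism $f\colon \Z^3\to G$. For $\alpha\in\HH^3(G,\Q/\Z)$, we write $\langle\alpha,f\rangle$ for the element $f^*\alpha$ of $\HH^3(\Z^3,\Q/\Z)=\Q/\Z$. We set
\[
D(G):=\{\alpha\in\HH^4(G)\mid \langle\alpha,f\rangle=0 \text{ for every commuting triple } f\},
\]
and we denote by $\Ch(G)$ the subgroup of $\HH^4(G)$ generated by the second Chern classes of the complex representations of $G$.
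\end{defn}

\begin{lemma}\label{chd}
We have $\Ch(G)\subseteq D(G)$.
\end{lemma}

\begin{proof}
On the image $A$ of a commuting triple, a second Chern class is a sum of products $c_1(\chi)c_1(\chi')$ with $\chi,\chi'\in\HH^1(A,\Q/\Z)$. Such a product corresponds to $\chi\cup c_1(\chi')\in \HH^3(A,\Q/\Z)$. The torsion class $c_1(\chi')$ pulls back to zero in the torsion-free group $\HH^2(\Z^3,\Z)$.
\end{proof}

We will see in Section 3 that the reverse inclusion forces $\HH^3_{\nr}(\CC(G))$ to vanish. The main result of the present section is the following.

\begin{prop}\label{equal}
We have $D(G)=\Ch(G)$ for $G=\Suz$, $\HS$, $\Co_2$, $\Co_3$ and $\ON$. Moreover, $D(J_2)_{(2)}=\Ch(J_2)_{(2)}$.
\end{prop}

The proof requires classes lying outside $D(G)$, and we obtain them from the double cover of the special orthogonal group. We call a real representation $V$ of $G$ \textit{spin} if it lifts to $\operatorname{Spin}(V)$, i.e.\ if $w_1(V)=w_2(V)=0$. This is automatic when $G$ is perfect and its Schur multiplier has odd order. A spin representation has a first fractional Pontryagin class $\lambda(V)\in\HH^4(G)$, which is independent of the lift (see \cite[Section 2.3]{JFT}). This class is natural and additive, and it satisfies
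\begin{equation}\label{lam}
2\lambda(V)=-c_2(V\otimes\CC),\qquad \lambda(V)\equiv w_4(V) \pmod 2
\end{equation}
(see \cite{Tho} for the congruence). If $\chi$ is a one-dimensional complex character, then the real plane underlying $\chi^2$ is spin and has $\lambda=2c_1(\chi)^2$.

The next lemma reduces the evaluation of $\lambda(V)$ to a dimension count. Its basic case, the sum of the seven non-trivial characters of $(\Z/2)^3$, is the well-known commuting triple in $\operatorname{Spin}(7)$ with Chern--Simons invariant $\frac12$ (see \cite{BFM}).

\begin{lemma}\label{parity}
Let $V$ be a spin representation of $G$ and let $f$ be a commuting triple with image $A$. Then
\[
\langle\lambda(V),f\rangle=\tfrac12\,(\dim V-\dim V^A)\quad\text{in } \Q/\Z.
\]
\end{lemma}

\begin{proof}
Set $N=2|A|$ and $B=(\Z/N)^3$. The map $f$ factors through $B$, and every one-dimensional complex character of $A$ becomes a square on $B$. Let $S$ be the set of non-trivial characters $\Z^3\to\{\pm1\}$ that occur in $V$ with odd multiplicity, and let $V_S$ be their direct sum. As a representation of $B$, we have
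\[
V=V^A\oplus P\oplus V_S,
\]
where $P$ is a sum of real planes underlying complex characters of $A$. In particular, $\dim V-\dim V^A\equiv |S|\pmod 2$. The representation $P$ of $B$ is spin and $\lambda(P)\in\Ch(B)$. Hence $V_S$ is a spin representation of $B$ and, by Lemma \ref{chd}, the classes $\lambda(V)$ and $\lambda(V_S)$ have the same value on $\Z^3$.

\medskip
\noindent\textbf{Claim:} $|S|=0$ or $|S|=7$.

\noindent\textbf{Proof of claim:} Regard $S$ as a subset of $\HH^1(\Z^3,\F_2)$ and compute in the exterior algebra $\HH^*(\Z^3,\F_2)$. Since $w_1(V_S)=0$, the elements of $S$ sum to zero. Thus $S$ is the empty set, a set of the form $\{x,y,x+y\}$, or the complement of one of these among the seven non-zero vectors. The total Stiefel--Whitney class is $1+xy$ for $\{x,y,x+y\}$ and is $1$ for the set of all seven vectors. It is therefore $1+xy$ for the complement of $\{x,y,x+y\}$ as well. The claim now follows from $w_2(V_S)=0$.
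\medskip

If $S$ is empty, there is nothing more to prove. Otherwise $V_S$ is inflated from $E=(\Z/2)^3$. In $\HH^*(E,\F_2)=\F_2[x_1,x_2,x_3]$, we have $w_1(V_S)=w_2(V_S)=0$ and
\[
w_4(V_S)=\sum_i x_i^4+\sum_{i<j}x_i^2x_j^2+x_1x_2x_3(x_1+x_2+x_3)=\operatorname{Sq}^1(\eta),
\]
where $\eta=\sum_i x_i^3+\sum_{i<j}x_i^2x_j+x_1x_2x_3$. The group $\HH^4(E)$ is killed by $2$, so it injects into $\HH^4(E,\F_2)$. By \eqref{lam}, the class $\lambda(V_S)$ is therefore the integral Bockstein of $\eta$, and it corresponds to $\frac12\eta\in\HH^3(E,\Q/\Z)$. On $\Z^3$ the squares $x_i^2$ vanish and $x_1x_2x_3$ is the non-zero class of degree $3$. The value is thus $\frac12$.
\end{proof}

\begin{lemma}\label{crit}
Let $p$ be a prime such that $\HH^4(G)_{(p)}$ is cyclic. Then $D(G)_{(p)}=\Ch(G)_{(p)}$ in each of the following situations.
\begin{enumerate}
\item We have $p=2$, and some involution of $G$ has a $(-1)$-eigenspace of dimension $m\equiv 2\pmod 4$ in some representation.
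\item We have $p=3$, and some element of order $3$ has trace zero in a real representation of dimension $3n$ with $3\nmid n$.
\item We have $p=2$, and the fixed space of some commuting triple has odd codimension in some spin representation.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases, let $g$ be the given element and let $t$ generate $\HH^2(\langle g\rangle,\Z)$. The total Chern class of the (complexified) representation restricts to $(1+t)^m$ and to $(1-t^2)^n$, respectively. Its second Chern class thus restricts to a generator of $\HH^4(\langle g\rangle)\cong\Z/p$. The $p$-primary component of this class is not divisible by $p$, so it generates $\HH^4(G)_{(p)}$.

In the third case, let $\lambda$ be the $2$-primary component of the fractional Pontryagin class. Lemma \ref{parity} gives $\lambda\notin D(G)$. The subgroups of a cyclic $2$-group are totally ordered, so $D(G)_{(2)}\subseteq\langle 2\lambda\rangle$. This group lies in $\Ch(G)$ by \eqref{lam}.
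\end{proof}

We are now ready to go through the groups.

\begin{proof}[Proof of Proposition \ref{equal}]
We use Remark \ref{table} in each case.

\smallskip
\textbf{Case $G=J_2$.} This group acts on $100$ points with stabiliser $U_3(3)$. It has two classes of involutions, whereas $U_3(3)$ has only one. Some involution therefore acts without fixed points, and Lemma \ref{crit}(1) applies to the permutation representation with $m=50$.

\smallskip
\textbf{Case $G=\Suz$.} In the action on the $1782$ cosets of $G_2(4)$, an involution of class $2B$ fixes $42$ points. Lemma \ref{crit}(1) applies with $m=870$.

\smallskip
\textbf{Case $G=\HS$.} This group acts on $100$ points with stabiliser $M_{22}$. As for $J_2$, counting classes of involutions shows that one of them acts without fixed points. The second Chern class of the permutation representation is non-zero on the subgroup it generates, so $\Ch(\HS)\neq0$.

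Let $V$ be the irreducible real representation of dimension $22$, and let $A\cong(\Z/4)^3$ be the normal subgroup of the maximal subgroup $4^3{:}L_3(2)$. Every element of order $4$ in $\HS$ has its square in the class $2A$, so the seven involutions of $A$ lie in this class. The character of $V$ takes the values $6,-6,2,2$ on the classes $2A,4A,4B,4C$. If $k$ of the $56$ elements of order $4$ in $A$ lie in $4A$, then
\[
\dim V^A=\frac{22+7\cdot 6-6k+2(56-k)}{64}=\frac{22-k}{8}.
\]
An element of order $7$ in $\HS$ generates its own centraliser. Such an element of $4^3{:}L_3(2)$ therefore permutes $A\setminus\{1\}$ without fixed points, which gives $7\mid k$. Hence $k=14$ and $V^A$ has codimension $21$.

The real representation of $\Co_3$ of dimension $23$ restricts to $V\oplus\R$ on $\HS$. Since $\Co_3$ has trivial Schur multiplier, $V$ is spin. Lemma \ref{parity} gives $\lambda(V)\notin D(\HS)$, and so
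\[
0\neq\Ch(\HS)\subseteq D(\HS)\subsetneq\HH^4(\HS)\cong(\Z/2)^2.
\]
This forces $\Ch(\HS)=D(\HS)$.

\smallskip
\textbf{Cases $G=\Co_2$ and $G=\Co_3$.} Both groups contain $\HS$ and have trivial Schur multiplier. Each has a real representation of dimension $23$ that restricts to $V\oplus\R$ on $\HS$. Lemma \ref{crit}(3), applied to a triple of generators of the group $A$ above, settles the $2$-primary parts.

It remains to treat $\Co_3$ at the prime $3$. This group acts on $276$ points with stabiliser $\McL{:}2$. It has three classes of elements of order $3$, whereas the stabiliser has two. Some element of order $3$ therefore acts without fixed points, and Lemma \ref{crit}(2) applies with $n=92$.

\smallskip
\textbf{Case $G=\ON$.} Let $V$ now be the real permutation representation on the $122760$ cosets of $L_3(7){:}2$. It is spin, because the Schur multiplier of $\ON$ has order $3$. The classes of elements of order $2$ and $4$ are the following.
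\[
\begin{array}{c|ccc}
\text{class} & 2A & 4A & 4B\\ \hline
\text{centraliser order} & 161280 & 80640 & 256\\
\text{number of fixed cosets} & 360 & 120 & 8
\end{array}
\]
Let $A\cong(\Z/4)^3$ be the normal subgroup of the maximal subgroup $4^3{\cdot}L_3(2)$, and let $k$ be the number of its elements in the class $4A$. Each involution has exactly $161280/80640=2$ square roots in $4A$, so $k\leq14$. An element of order $7$ in $4^3{\cdot}L_3(2)$ acts irreducibly on $A/2A\cong 2A$, hence without fixed points on $A\setminus\{1\}$, so $7\mid k$. We have
\[
\dim V^A=\frac{122760+7\cdot360+120k+8(56-k)}{64}=\frac{7858+7k}{4}.
\]
Among $k=0,7,14$, only $k=14$ gives an integer. Hence $\dim V^A=1989$, the codimension of $V^A$ is odd, and Lemma \ref{crit}(3) applies.
\end{proof}

\section{Birational consequences}

We now relate the quotient $D(G)/\Ch(G)$ to Noether's problem. By the no-name lemma, the fields $\CC(V)^G$ attached to the faithful complex representations $V$ of $G$ are all stably isomorphic to $\CC(G)$. They therefore have the same unramified cohomology (see \cite{CTO}). Let
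\[
\iota\colon\HH^4(G)=\HH^3(G,\Q/\Z)\longrightarrow\HH^3(\CC(G),\Q/\Z)
\]
denote the inflation map.

\begin{thm}[Saltman, Peyre]\label{sp}
The image of $\iota$ contains $\HH^3_{\nr}(\CC(G))$, and the kernel of $\iota$ contains $\Ch(G)$.
\end{thm}

\begin{proof}
See \cite{Sal95} for the first statement, and \cite{Pey99} and \cite{Pey08} for the second.
\end{proof}

The following consequence is a weak form of Peyre's description of $\HH^3_{\nr}(\CC(G))$ in \cite{Pey08}. We include a proof because we need it at the prime $2$.

\begin{prop}\label{subq}
The group $\HH^3_{\nr}(\CC(G))$ is a subquotient of $D(G)/\Ch(G)$.
\end{prop}

\begin{proof}
By Theorem \ref{sp}, we only have to show that $\alpha\in D(G)$ whenever $\iota(\alpha)$ is unramified. Let $f$ be a commuting triple with image $A$, and diagonalise the action of $A$ on the regular representation of $G$. Then $A$ acts by translations on an open torus $(\CC^*)^n$, and the quotient $U$ is again a torus. The restriction of $\iota(\alpha)$ to the rational field $\CC(U)$ is unramified, hence zero.

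It follows that the image of $\alpha$ in $\HH^3(U,\Q/\Z)$ vanishes on the complement of the zero locus of some non-zero Laurent polynomial. This complement contains a translate of the maximal compact subgroup of $U$: choose a translate on which one monomial dominates the sum of the others. Such a translate is a deformation retract of $U$. Thus $\alpha$ pulls back to zero along the surjection $\pi_1(U)=\Z^n\to A$. Since $f$ lifts to a homomorphism $\Z^3\to\Z^n$, we get $\langle\alpha,f\rangle=0$.
\end{proof}

\subsection*{Sylow subgroups}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $V$ be a faithful representation of $G$. The extension $\CC(V)^P/\CC(V)^G$ has degree prime to $p$. Restriction preserves unramified classes, and its composite with corestriction is multiplication by this degree. We thus have injections
\begin{equation}\label{syl}
\HH^i_{\nr}(\CC(G))_{(p)}\hookrightarrow\HH^i_{\nr}(\CC(P)).
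\end{equation}
For small Sylow subgroups, we can appeal to the literature.

\begin{thm}\label{small}
Let $P$ be a $p$-group.
\begin{enumerate}
\item If $|P|\leq p^4$, then $\CC(P)$ is rational.
\item If $|P|=64$ and the centre of $P$ has order $2$, then $\CC(P)$ is rational.
\item If $|P|=243$ and the centre of $P$ has order at least $9$, then $\HH^3_{\nr}(\CC(P))=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the main theorem of \cite{CK}. In \cite{CHKK}, rationality is proved for all groups of order $64$ except the nine with non-zero unramified Brauer group and five others. These fourteen groups have centre of order $4$, which gives (2). By \cite{HKY}, a group of order $243$ has non-zero $\HH^3_{\nr}$ only if it lies in the isoclinism family $\Phi_7$. The groups of order $243$ in this family have centre of order $3$, which gives (3).
\end{proof}

The Sylow $2$-subgroups of $M_{24}$ and $\He$ have order $2^{10}$ and are not covered by this theorem. By Held's work \cite{Held}, both are isomorphic to the group in the next proposition.

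\begin{prop}\label{ut5}
Let $P$ be the group of upper unitriangular $5\times5$ matrices over $\F_2$. Then $\CC(P)$ is stably rational.
\end{prop}

\begin{proof}
\textbf{Step 1: a faithful representation.} Let $U_n$ be the group of upper unitriangular $n\times n$ matrices over $\F_2$. Cutting matrices into blocks of sizes $2$ and $3$ gives
\[
P\cong(\F_2^2\otimes N)\rtimes(U_2\times U_3),
\]
where $\F_2^2$ is the regular module of $U_2\cong\Z/2$ and $N$ is a faithful $U_3$-module of dimension $3$. Let
\[
\Delta=\langle(1\ 2),(3\ 4),(1\ 3)(2\ 4)\rangle\leq S_4
\]
and let $N_0\subset\F_2^4$ be the subspace of vectors of even weight. The groups $U_3$ and $\Delta$ map isomorphically onto Sylow $2$-subgroups of $\operatorname{GL}(N)$ and $\operatorname{GL}(N_0)$. By Sylow's theorem, we may identify $(U_3,N)$ with $(\Delta,N_0)$. Hence
\[
P\cong(N_0\times N_0)\rtimes(\langle\tau\rangle\times\Delta),
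\]
where the involution $\tau$ exchanges the two factors.

Let $P$ act on variables $x_1,\dots,x_4,\bar x_1,\dots,\bar x_4$ as follows. The two copies of $N_0$ act by even sign changes on the $x_i$ and on the $\bar x_i$, the group $\Delta$ permutes the indices, and $\tau$ exchanges $x_i$ with $\bar x_i$. We add four variables $\alpha,\beta_1,\beta_2,\delta$, fixed by $N_0\times N_0$, on which
\begin{gather*}
\tau\colon\delta\mapsto-\delta,\qquad (1\ 2)\colon\beta_1\mapsto-\beta_1,\qquad (3\ 4)\colon\beta_2\mapsto-\beta_2,\\
(1\ 3)(2\ 4)\colon\alpha\mapsto-\alpha,\ \beta_1\leftrightarrow\beta_2.
\end{gather*}
Each of these elements fixes those of the four variables that are not listed. This is a faithful linear action on twelve variables, and we will show that its invariant field is rational.

Set $F=\CC(\alpha,\beta_1,\beta_2,\delta)$. Then $F^\Delta=\CC(a,b_0,b_1,\delta)$, where
\[
a=\alpha^2,\qquad \beta_1^2=b_0+b_1\alpha,\qquad\beta_2^2=b_0-b_1\alpha.
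\]
We use a bar to denote the action of $\tau$. With $X_i=x_i^2$ and $s=x_1x_2x_3x_4$, the invariant field of $N_0\times N_0$ is
\[
L=F(X_1,\dots,X_4,s,\bar X_1,\dots,\bar X_4,\bar s).
\]

\textbf{Step 2: invariants of $\Delta$.} The element $w=X_1X_2/s$ is fixed by $(1\ 2)$ and $(3\ 4)$, and is sent to $w^{-1}$ by $(1\ 3)(2\ 4)$. Therefore
\[
r=\alpha\,\frac{w+1}{w-1}\qquad\text{and}\qquad \ell=\frac{s}{r^2-a}
\]
are $\Delta$-invariant. From $w=(r+\alpha)/(r-\alpha)$, we obtain
\begin{equation}\label{prod}
X_1X_2=\ell(r+\alpha)^2,\qquad X_3X_4=\ell(r-\alpha)^2.
\end{equation}
Define $p_0,p_1,q_0,q_1\in L$ as the unique solution of the linear system
\begin{align*}
X_1,X_2&=(r+\alpha)\bigl(p_0+p_1\alpha\pm\beta_1(q_0+q_1\alpha)\bigr),\\
X_3,X_4&=(r-\alpha)\bigl(p_0-p_1\alpha\pm\beta_2(q_0-q_1\alpha)\bigr).
\end{align*}
The group $\Delta$ permutes these four equations, so it fixes $p_0,p_1,q_0,q_1$. The identities \eqref{prod} become
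\[
(p_0\pm p_1\alpha)^2-(b_0\pm b_1\alpha)(q_0\pm q_1\alpha)^2=\ell.
\]
This shows that $\ell$, and hence $s$, lies in $F(r,p_0,p_1,q_0,q_1)$. Subtracting the two identities and then applying $\tau$ gives
\begin{equation}\label{lin}
\begin{aligned}
2p_0p_1&=2q_0q_1\,b_0+(q_0^2+aq_1^2)\,b_1,\\
2\bar p_0\bar p_1&=2\bar q_0\bar q_1\,b_0+(\bar q_0^2+a\bar q_1^2)\,b_1.
\end{aligned}
\end{equation}
The field $L$ is generated over $F$ by the set $\Sigma$ consisting of $r,p_0,p_1,q_0,q_1$ and their images under $\tau$. These ten elements are $\Delta$-invariant and $\Delta$ acts faithfully on $F$, so $L^\Delta=\CC(a,b_0,b_1,\delta,\Sigma)$.

\smallskip
\textbf{Step 3: eliminating $b_0$ and $b_1$.} We have $p_0\neq0$, since otherwise $X_1+X_2=-w(X_3+X_4)$. By \eqref{lin}, the eight elements of $\Sigma\setminus\{p_1,\bar p_1\}$ already generate $L$ over $F$, so they are algebraically independent over $F$. Consequently \eqref{lin}, viewed as a linear system in $b_0$ and $b_1$, has non-zero determinant. It follows that
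\[
L^\Delta=\CC(a,\delta,\Sigma).
\]
This field has transcendence degree $12$, so its twelve generators are algebraically independent. Finally, $\tau$ fixes $a$, negates $\delta$ and permutes $\Sigma$ in five pairs. Its invariant field is generated by the twelve elements $a$, $\delta^2$, $y+\bar y$ and $\delta(y-\bar y)$, for $y\in\{r,p_0,p_1,q_0,q_1\}$, and is therefore rational.
\end{proof}

We can now assemble these results.

\begin{proof}[Proof of Theorem \ref{all}]
By \eqref{syl}, it suffices to check that $\CC(P)$ is stably rational for every Sylow subgroup $P$ of $G$. The orders of the five groups are
\begin{gather*}
|M_{11}|=2^4\cdot3^2\cdot5\cdot11,\qquad |M_{12}|=2^6\cdot3^3\cdot5\cdot11,\\
|J_1|=2^3\cdot3\cdot5\cdot7\cdot11\cdot19,\\
|M_{24}|=2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23,\qquad |\He|=2^{10}\cdot3^3\cdot5^2\cdot7^3\cdot17.
\end{gather*}
Theorem \ref{small}(1) leaves only the Sylow $2$-subgroups of $M_{12}$, $M_{24}$ and $\He$. The first has order $64$ and centre of order $2$, so it is covered by Theorem \ref{small}(2). The other two are covered by Proposition \ref{ut5}.
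\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $G\neq\Co_1$]
Five of the groups are dealt with by Theorem \ref{all}. For the six groups with $\HH^4(G)=0$, and for $\Suz$, $\HS$, $\Co_2$, $\Co_3$ and $\ON$, the result follows from Propositions \ref{equal} and \ref{subq}. Two groups remain.

\smallskip
\textbf{Case $G=J_2$.} The $2$-primary part vanishes by Propositions \ref{equal} and \ref{subq}. Since $|J_2|=2^7\cdot3^3\cdot5^2\cdot7$, the other primary parts vanish by \eqref{syl} and Theorem \ref{small}(1).

\smallskip
\textbf{Case $G=J_3$.} By Remark \ref{table} and Proposition \ref{subq}, only the primes $3$ and $5$ matter. The Sylow $5$-subgroup has order $5$. The Sylow $3$-subgroup is the normal subgroup of order $243$ in the maximal subgroup $3^2.3^{1+2}{:}8$, and its centre has order $9$. We conclude by \eqref{syl} and parts (1) and (3) of Theorem \ref{small}.
\end{proof}

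\section{The case $G=\Co_1$}

The representation of the Schur covering group $\Co_0=2.\Co_1$ on the Leech lattice does not descend to $\Co_1$, so the argument used for $\Co_2$ and $\Co_3$ is not available. We use its exterior square instead, together with a commuting triple of $\Co_1$ whose lifts to $\Co_0$ do not commute. To write this triple down, we recall the standard coordinates on the Golay code (see \cite[Chapters 10 and 11]{CS}).

\begin{defn}
Write $\F_4=\{0,1,\omega,\bar\omega\}$. The \textit{hexacode} is the set of all $h\in\F_4^6$ for which there exists $s\in\F_4$ with
\[
h_1+h_2=h_3+h_4=h_5+h_6=s,\qquad h_1+h_3+h_5=\omega s.
\]
Let $\Omega=\F_4\times\{1,\dots,6\}$, and describe a subset of $\Omega$ by its six columns $(C_1,\dots,C_6)$, where $C_i\subseteq\F_4$. It belongs to the \textit{Golay code} if every $|C_i|$ has the same parity as $|\{j\mid 0\in C_j\}|$ and the six sums $\sum_{x\in C_i}x$ form a word of the hexacode.
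\end{defn}

The group $\Co_0$ is a subgroup of $\operatorname{SO}(\R^\Omega)$, and $\Co_1=\Co_0/\{\pm1\}$. For every Golay codeword $X$, the group $\Co_0$ contains the change of signs $\varepsilon_X$ on the coordinates in $X$. It also contains all the permutations of $\Omega$ that preserve the Golay code. Among these are the translations $t_h\colon(x,i)\mapsto(x+h_i,i)$ by words $h$ of the hexacode, and the column permutations
\[
\varphi=(1\ 2)(3\ 4)\qquad\text{and}\qquad\psi=(1\ 3\ 5)(2\ 4\ 6).
\]

Set $Q=\{0,1\}$ and $Q'=\{\omega,\bar\omega\}$. Consider the words of the hexacode
\[
h=(0,1,\omega,\bar\omega,0,1),\qquad u=(\omega,\omega,\omega,\omega,0,0),\qquad v=(\omega,\omega,0,0,\omega,\omega),
\]
the Golay codewords
\[
X=(Q,Q,\emptyset,\emptyset,Q,Q),\qquad Y=(\emptyset,\emptyset,Q,Q',Q,Q'),
\]
and the elements of $\Co_0$
\[
a=\varepsilon_Xt_u,\qquad b=\varepsilon_Yt_v,\qquad c=t_h\varphi.
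\]
Thus $c$ sends $(x,i)$ to $(x+h_{\varphi(i)},\varphi(i))$.

\begin{lemma}\label{triple}
We have $ab=-ba$, $ac=ca$ and $bc=cb$. The centraliser of $\langle a,b,c\rangle$ in $\operatorname{O}(\R^\Omega)$ has dimension $5$.
\end{lemma}

\begin{proof}
We write $+$ for the symmetric difference of subsets of $\Omega$. Addition of $\omega$ exchanges $Q$ and $Q'$. Hence $X+t_vX$ is the union of the columns $1,2,5,6$, and $Y+t_uY$ is the union of the columns $3,4$. Since $t_u$ and $t_v$ commute, we get
\[
ab=\varepsilon_{X+t_vX+Y+t_uY}\,ba=\varepsilon_\Omega\, ba=-ba.
\]
The permutation $\varphi$ fixes $u$ and $v$, so $c$ commutes with $t_u$ and $t_v$. The entries $h_1,h_2,h_5,h_6$ lie in $Q$ and the entries $h_3,h_4$ lie in $Q'$, so $c$ preserves $X$ and $Y$. Therefore $c$ commutes with $a$ and $b$.

For $j=1,2,3$, let $R_j\subset\R^\Omega$ be the $8$-dimensional subspace supported on the columns $2j-1$ and $2j$. It is stable under $a$, $b$ and $c$. We have $a^2=\varepsilon_{X+t_uX}$ and $b^2=\varepsilon_{Y+t_vY}$, and we obtain the following table.
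\[
\begin{array}{c|ccc}
 & R_1 & R_2 & R_3\\ \hline
a^2 & -1 & 1 & 1\\
b^2 & 1 & 1 & -1\\
\text{cycle type of } c & 4^2 & 4^2 & 1^42^2
\end{array}
\]
On each $R_j$, the anticommuting operators $a$ and $b$ thus generate a split quaternion algebra over $\R$. Hence $R_j=S_j\otimes W_j$, where $S_j$ is an absolutely irreducible $\langle a,b\rangle$-module of dimension $2$ and $\dim W_j=4$. The first two rows of the table show that the $S_j$ are pairwise non-isomorphic. The centraliser of $\langle a,b\rangle$ is therefore $\operatorname{O}(W_1)\times\operatorname{O}(W_2)\times\operatorname{O}(W_3)$.

By the last row of the table, $c$ has eigenvalues $1,-1,i,-i$ on each of $W_1$ and $W_2$, and eigenvalues $1,1,1,-1$ on $W_3$. Its centralisers in the three factors have dimensions $1$, $1$ and $3$.
\end{proof}

This lemma supplies the last case of the main theorem.

\begin{proof}[Proof of Theorem \ref{main} for $G=\Co_1$]
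By Proposition \ref{subq}, we need to show that $D(G)=\Ch(G)$ inside $\HH^4(G)\cong\Z/12$. Let $V=\bigwedge^2\R^\Omega$, which has dimension $276$. It is the restriction to $G$ of the adjoint representation of $\operatorname{SO}(24)/\{\pm1\}$.

The adjoint representation of a compact connected Lie group lifts to the spin group if and only if the half-sum $\rho$ of the positive roots is a character of a maximal torus. Here $\rho=(11,10,\dots,1,0)$. Its coordinates have even sum $66$, so it lies in the root lattice of type $D_{12}$. Hence $V$ is spin.

By Lemma \ref{triple}, the images of $a,b,c$ in $G$ form a commuting triple. Its fixed space in $V$ is the Lie algebra of the centraliser of $\langle a,b,c\rangle$, and so has codimension $276-5=271$. Lemma \ref{crit}(3) settles the $2$-primary part.

The element $\psi$ has order $3$, and both $\psi$ and $\psi^2$ have trace zero on $\R^\Omega$. Hence $\psi$ has trace zero on $V$, and Lemma \ref{crit}(2), with $n=92$, settles the $3$-primary part.
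\end{proof}

\begin{rem}
The seven sporadic groups missing from Theorem \ref{main} are exactly those for which $\HH^4(G)$ is left undetermined in \cite{JFT}. For the Rudvalis group, of order $2^{14}\cdot3^3\cdot5^3\cdot7\cdot13\cdot29$, the injection \eqref{syl} and Theorem \ref{small}(1) show that only the prime $2$ remains to be treated.
\end{rem}

\end{document}
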